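\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\D}[2]{{}_{#1}\mathcal{D}_{#2}}
\newcommand{\tbox}{\mathbin{\widetilde{\boxtimes}}}
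\newcommand{\isom}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\re}{Re}

\title{Derived Endoscopy for Kac--Moody Hecke Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the monodromic Hecke category of a complex Kac--Moody group is monoidally equivalent to that of its endoscopic group. The equivalence concerns the whole constructible derived category and includes all blocks. It holds for every root datum, every commutative coefficient ring and every rank one local system on the torus, and it preserves parity sheaves. As a consequence, we prove Sandvik's conjecture that his modular equivalence for all blocks extends to affine type, and we extend it to indefinite type as well.
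\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The principle of endoscopy says that representations with a given semisimple parameter behave like the unipotent representations of a smaller group. Lusztig and Yun \cite{LY} proved a version of it for Hecke categories. Their theorem has since been extended in several directions, each time under restrictions on the group, the coefficients or the parameter. We remove these restrictions for Kac--Moody groups and sheaves in the analytic topology.

\subsubsection{Monodromic Hecke Categories}

Let $G$ be a complex Kac--Moody group with Borel subgroup $B=TU$ and Weyl group $W$, and let $\kk$ be a commutative ring. For rank one $\kk$-local systems $\cL,\cL'$ on $T$, write $\D{\cL'}{\cL}(G)$ for the derived category of constructible sheaves on $U\backslash G/U$ that are $(T,\cL')$-equivariant on the left and $(T,\cL)$-equivariant on the right. Convolution makes $\D{\cL}{\cL}(G)$ monoidal.

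Suppose for a moment that $\kk$ is a field. The real coroots on which $\cL$ is trivial give a reflection subgroup $W_\cL^\circ$ of the stabilizer $W_\cL$, and $\D{\cL}{\cL}(G)$ splits into \emph{blocks} indexed by $W_\cL/W_\cL^\circ$. The block of the unit is called \emph{neutral}. One expects it to be the ordinary Hecke category of a group with Weyl group $W_\cL^\circ$, and one expects the other blocks to come from further components of that group.

\subsubsection{Endoscopic Equivalences}

For reductive groups and $\overline{\mathbb Q}_\ell$-coefficients this is the theorem of \cite{LY}. Li \cite{Li} treated the neutral block for loop groups, and Gouttard \cite{Gou} treated free-monodromic sheaves with modular coefficients for reductive groups. Dhillon, Li, Yun and Zhu \cite{DLYZ} described all blocks for loop groups and their central extensions. They work with $D$-modules, or with \'etale sheaves over a field or a discrete valuation ring.

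Our starting point is Sandvik's theorem for parity sheaves \cite{San}. It assumes that $\kk$ is a noetherian domain of finite global dimension, that Demazure surjectivity holds, and that $\cL$ is \emph{good}, meaning that $\cL(\alpha^\vee)-1$ is zero or a unit for each real root $\alpha$. It identifies the neutral block with a diagrammatic Hecke category and, in finite and affine type, with parity sheaves for the endoscopic group. It covers all blocks when $G$ is of finite type, $\cL$ is torsion, and $\kk$ is one of the usual coefficient rings for \'etale sheaves.

\subsubsection{Minimal IC Sheaves}

Each block contains an invertible object, its minimal IC sheaf. The associativity constraints between these objects define a $3$-cocycle, which has to be trivialized before one can go beyond the neutral block. Sandvik conjectures that this is possible in affine type \cite[\S5.11]{San}, and he expects the condition on $\kk$ to be unnecessary for torsion $\cL$ \cite[\S5.8]{San}. The same coherence problem limits the geometric results of \cite{San2} to reductive groups.

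\subsection{Main Results}

Here is a first form of our theorem.

\begin{theorem}[See Theorems \ref{thm:equivariant} and \ref{thm:good}]\label{thm:intro}
Let $G$, $\kk$ and $\cL$ be arbitrary. There is a monoidal equivalence of $\kk$-linear stable $\infty$-categories
\[\D{\cL}{\cL}(H_\cL)\isom \D{\cL}{\cL}(G),\qquad H_\cL=H_\cL^\circ\rtimes\Omega_\cL,\]
which preserves standard, costandard, perverse and parity sheaves. Here $H_\cL^\circ$ is the endoscopic Kac--Moody group, and the discrete group $\Omega_\cL$ acts on it by pinned automorphisms.

If $\kk$ is a field, or if $\kk$ is a domain and $\cL$ has finite order invertible in $\kk$, then the left-hand side is the ordinary Hecke category $D_{\mathrm c}(B_\cL\backslash H_\cL/B_\cL,\kk)$.
\end{theorem}

Compared with \cite{San}, the theorem is stronger in four ways.
\begin{enumerate}
\item It describes the derived category, not only the parity sheaves in it.
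\item It covers all blocks in every type. In indefinite type $H_\cL^\circ$ may have infinitely many simple roots.
\item There is no condition on the ring or on the root datum. In particular, Demazure surjectivity is not needed.
\item The local system need not be torsion or good.
\end{enumerate}
Restricting to parity sheaves proves the conjecture mentioned above, for all Kac--Moody groups and all good local systems (Theorem \ref{thm:parity}). All these statements are specializations of one equivalence in which the monodromy varies over an open subset of the dual torus (Theorem \ref{thm:universal}).

\subsection{Connections with Earlier Work}

\subsubsection{The Method}

We describe both sides by tilting sheaves and a Soergel functor, following \cite{BY}. The functor is a vanishing cycles version of the Whittaker functional. That construction and the idea behind its monoidality come from \cite{IY,LNY,Tay}, and the use of a Whittaker model to trivialize the cocycle comes from \cite{LY}. The passage from monodromic to equivariant sheaves is in the spirit of \cite[\S8]{DLYZ}.

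The closest results are those of Taylor \cite{Tay} and Eberhardt--Eteve \cite{EE}. They describe the universal monodromic Hecke category by Soergel bimodules, the former for reductive groups with connected center and the latter for cofree Kac--Moody root data of adjoint type. Such hypotheses are not inherited by endoscopic root data. We avoid them in two ways. We let the functor take values in Abe's enhanced bimodules \cite{Abe}. We also never compute the bimodule of a simple reflection, and instead match the two sides through an isomorphism of rank one Levi subgroups. Since we need the Soergel theory in greater generality than is available, we prove it in \S\ref{sec:soergel}. The endoscopic theorems of \cite{San} are not used.

\subsubsection{Scope}

We do not treat \'etale sheaves or the disconnected loop groups of \cite{DLYZ}. Also, \cite{LY} and \cite{San} build the components of the endoscopic group from lifts to $N_G(T)$, whereas we use a semidirect product. We show that the two choices give the same parity sheaves, but we do not compare their derived categories.

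\subsection{Notations and Conventions}

Throughout, $\kk$ is a nonzero commutative ring. Categories of sheaves are $\kk$-linear stable $\infty$-categories of unbounded complexes in the analytic topology. We write $\RHom$ for mapping complexes and $\Hom$ for their $H^0$. A presentable category is \emph{generated} by a set of objects if it is their closure under colimits and shifts.

\subsubsection{Kac--Moody Groups}\label{sss:KM}

A root datum consists of a finite set $S$, dual lattices $X,Y$, and elements $\alpha_s\in X$, $\alpha_s^\vee\in Y$ for $s\in S$ whose pairings form a generalized Cartan matrix. No linear independence is assumed. Let $(W,S)$ be the Coxeter system of this matrix, with length function $\ell$, and let $\Phi\subset\Z^S$ be the set of real roots. Each $\alpha\in\Phi$ has an image in $X$, a coroot $\alpha^\vee\in Y$ and a reflection $s_\alpha\in W$.

Let $T=Y\otimes\C^\times$ and $r=\dim T$. The group attached to the datum is $G=(G'\rtimes T)/T'$, where $G'$ is the derived Kac--Moody group of the matrix and $T'=(\C^\times)^S$ is its torus. It comes with a pinning $\varphi_s:\mathrm{SL}_2\to G$. Put
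\[n_s(z)=\varphi_s\left(\begin{smallmatrix}1&0\\ z&1\end{smallmatrix}\right),\qquad \dot s=\varphi_s\left(\begin{smallmatrix}0&-1\\ 1&0\end{smallmatrix}\right).\]
Let $P_s$ be the minimal parabolic subgroup and $L_s$ its Levi subgroup. Let $U^-$ be the ind-group generated by the negative real root subgroups. Besides the Bruhat decomposition, we use the following facts (see \cite[Chapters 6--7]{Ku}).
\begin{itemize}
\item We have $G=\bigsqcup_w U^-\dot wB$, and $U^-\times T\to G/U$ is an open embedding.
\item There is a homomorphism of ind-groups $\psi:U^-\to\C$ with $\psi(n_s(z))=z$ for all $s$.
\item Isomorphisms of root data lift uniquely to pinned isomorphisms.
\item The torus $(\C^\times)^S$ acts on $G$, fixing $T$ and rescaling the simple root subgroups.
\end{itemize}

\section{Monodromic Hecke Categories}

\subsection{Endoscopic Weyl Groups}

A \emph{subsystem} is a subset $\Psi\subset\Phi$ with $s_\alpha\Psi=\Psi$ for all $\alpha\in\Psi$. Let $W_\Psi$ be the group generated by these reflections, and put $\Psi^+=\Psi\cap\Phi^+$. The \emph{base} $\Pi$ of $\Psi$ consists of the $\alpha\in\Psi^+$ such that $s_\alpha$ permutes $\Psi^+\setminus\{\alpha\}$. It may be infinite. We call $x\in W$ \emph{$\Psi$-minimal} if $x\Psi^+\subset\Phi^+$. The following facts are standard \cite{Dy,MP}.
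\begin{itemize}
\item The pairings $\langle\alpha^\vee,\beta\rangle$ for $\alpha,\beta\in\Pi$ form a generalized Cartan matrix whose Coxeter system is $(W_\Psi,\{s_\alpha\}_{\alpha\in\Pi})$. Let $\ell_\Psi$ be its length function.
\item For $v\in W_\Psi$ and $\alpha\in\Psi^+$, we have $\ell_\Psi(vs_\alpha)>\ell_\Psi(v)$ if and only if $v\alpha>0$.
\item Each coset $wW_\Psi$ contains exactly one $\Psi$-minimal element.
\end{itemize}
If $x$ is $\Psi$-minimal, then $x\Psi$ has base $x\Pi$ and $x^{-1}$ is $x\Psi$-minimal. Comparing inversion sets also gives, for such $x$,
\begin{equation}\label{eq:peel}
x=sx',\ \ell(x')<\ell(x)\quad\Longrightarrow\quad x'\text{ is $\Psi$-minimal and }\alpha_s\notin x'\Psi .
\end{equation}

The next lemma is a form of the reduction to simple reflections used in \cite{Gou} and \cite[\S4.3]{San}.

\begin{lemma}\label{lem:simple}
For each $\alpha\in\Pi$ there is a $\Psi$-minimal $x$ such that $x\alpha$ is a simple root of $G$.
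\end{lemma}
\begin{proof}
Choose a $\Psi$-minimal $x$ for which $\beta=x\alpha$ has least height. If $\beta$ is not simple, choose $s$ with $\langle\alpha_s^\vee,\beta\rangle>0$. If $\alpha_s$ were in $x\Psi$, it would lie in the base $x\Pi$, and this pairing would be nonpositive. So $\alpha_s\notin x\Psi$. Then $sx$ is $\Psi$-minimal and $s\beta$ has smaller height, a contradiction.
\end{proof}

\begin{definition}
An \emph{endoscopic datum} is a pair $(\Psi,N)$, where $\Psi$ is a subsystem and $N\subset W$ is a subgroup that contains $W_\Psi$ and stabilizes $\Psi$.
\end{definition}

For such a datum, the $\Psi$-minimal elements of $N$ form a subgroup $\Omega$ that permutes $\Pi$, and $N=\Omega\ltimes W_\Psi$. We set $\ell_\Psi(\omega v)=\ell_\Psi(v)$ for $\omega\in\Omega$ and $v\in W_\Psi$.

We identify a rank one local system $\cL$ on $T$ with its monodromy $Y\to\kk^\times$. Let $N_\cL$ be the group generated by all $w\in W$ such that $w\cL\equiv\cL$ modulo some maximal ideal of $\kk$. Put
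\[\Phi_\cL=N_\cL\cdot\{\alpha\in\Phi\mid \cL(\alpha^\vee)-1\notin\kk^\times\}.\]

\begin{lemma}\label{lem:datum}\leavevmode
\begin{enumerate}
\item The pair $(\Phi_\cL,N_\cL)$ is an endoscopic datum.
\item If $\cL$ is good, then $\Phi_\cL=\{\alpha\mid\cL(\alpha^\vee)=1\}$, and $(\Phi_\cL,W_\cL)$ is also an endoscopic datum.
\item If $\kk$ is a field, or if $\kk$ is a domain and $\cL$ has finite order invertible in $\kk$, then $\cL$ is good and $N_\cL=W_\cL$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $(s_\alpha\cL)(\lambda)=\cL(\lambda)\cL(\alpha^\vee)^{-\langle\lambda,\alpha\rangle}$. Hence $s_\alpha\in N_\cL$ whenever $\cL(\alpha^\vee)-1$ is not a unit, which proves (1). If $\cL$ is good, then the condition $\cL(\alpha^\vee)=1$ can be tested modulo any one maximal ideal. So it is preserved by the generators of $N_\cL$, and (2) follows. In the situation of (3), any two distinct values of $\cL$ differ by a unit. For the second case, note that $\zeta^n=1\neq\zeta$ gives $1+\zeta+\dots+\zeta^{n-1}=0$, so that $1-\zeta$ divides $n$.
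\end{proof}

\subsection{Hecke Categories}\label{ss:hecke}

Let $R=\kk[Y]$, with basis $e^\lambda$. The elements $1-e^\lambda$ with $\lambda\ne0$ are not zero divisors. Let $Q$ be the ring obtained by inverting all of them. For a subsystem $\Psi$, put
\[A_\Psi=R\bigl[(1-e^{\alpha^\vee})^{-1}\bigm|\alpha\in\Phi\setminus\Psi\bigr]\subset Q .\]

The \emph{universal monodromic Hecke category} $\cH=\cH(G)$ is the colimit, over finite unions of Schubert varieties, of the categories of sheaves on $U\backslash G/U$ that are locally constant on each Bruhat stratum. Stalks need not be finitely generated. It is presentably monoidal under
\[\cF\star\cG=m_!(\cF\tbox\cG),\qquad m:G\times^UG/U\to G/U .\]
See \cite[\S2.1]{LNY}, \cite[\S2]{Tay}, \cite[\S\S5--6]{EE} and \cite[\S1]{LNVY} for this formalism. We recall its basic properties.

Let $j_w$ be the inclusion of the stratum $BwB/U\cong\C^{\ell(w)}\times\dot wT$. Right monodromy identifies locally constant complexes on it with $D(R)$. Write $\underline M$ for the complex corresponding to $M\in D(R)$, and put
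\[\Delta_w(M)=j_{w!}\underline M[2r+\ell(w)],\qquad \nabla_w(M)=j_{w*}\underline M[2r+\ell(w)].\]
We abbreviate $\Delta_w=\Delta_w(R)$ and $\nabla_w=\nabla_w(R)$. The \emph{normalized stalks and costalks} $\cF^*_w,\cF^!_w\in D(R)$ are defined by $j_w^?\cF=\underline{\cF_w^?}[2r+\ell(w)]$. The functors $j_w^!$ and $j_{w*}$ commute with colimits, since they are computed by the cohomology of links, which are finite complexes. In particular the $\Delta_w$ are compact generators of $\cH$.

The functor $M\mapsto\Delta_e(M)$ is a monoidal embedding of $D(R)$ into $\cH$, and we drop it from the notation. So the unit of $\cH$ is $R$, and $\End(R)=R$ acts on the two sides of every object by left and right monodromy. On the stratum of $w$, the right action of $a\in R$ equals the left action of $w(a)$. Thus
\begin{equation}\label{eq:twist}
\Delta_w(M)\cong\Delta_w\star M\cong w(M)\star\Delta_w,\qquad \nabla_w(M)\cong\nabla_w\star M\cong w(M)\star\nabla_w .
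\end{equation}

We call $\cF$ \emph{bounded} if it is supported on finitely many strata. It is then a finite iterated extension of the objects $\Delta_w(\cF_w^*)$, each $w$ occurring once, and likewise of the objects $\nabla_w(\cF_w^!)$.

A localization $A$ of $R$ is an idempotent algebra in $\cH$. So right $A$-modules form the full subcategory of objects with $\cF\isom\cF\star A$, and similarly on the left.

\subsection{Convolution}

The following rules are proved in \cite{Tay} for reductive groups with connected center. We include the argument to show that it needs no hypothesis.

\begin{lemma}\label{lem:rules}\leavevmode
\begin{enumerate}
\item If $\ell(xy)=\ell(x)+\ell(y)$, then $\Delta_x\star\Delta_y\cong\Delta_{xy}$ and $\nabla_x\star\nabla_y\cong\nabla_{xy}$.
\item For $s\in S$ there is a triangle $\Delta_s\to\nabla_s\to R/(1-e^{\alpha_s^\vee})\to$, which depends only on the pinned group $L_s$.
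\item We have $\Delta_s\star\nabla_s\cong R\cong\nabla_s\star\Delta_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
If lengths add, multiplication gives $BxB\times^BByB\cong BxyB$. So the first isomorphism in (1) follows from the case of $T$.

For (2), we have $n_s(z)\in U\dot s\alpha_s^\vee(z)U$ when $z\neq0$. Therefore $(\nabla_s)_e^*$ is the cohomology of a circle with coefficients in $R[1]$ and monodromy $e^{\alpha_s^\vee}$. Using the base point $n_s(1)$, this is $R/(1-e^{\alpha_s^\vee})$ in degree zero. The triangle is the open--closed triangle of $\nabla_s$.

For (3), compute the stalk of either product at $g\in P_s$ by first integrating along $T$. What remains is the cohomology of a sheaf on $P_s/B=\mathbb P^1$. If $g\notin B$, this sheaf is a shifted local system on the complement of two points, extended by $!$ at one and by $*$ at the other. Its cohomology vanishes. If $g\in B$, it is the extension by zero of $R[2]$ on $\C$, up to the normalizing shift, and we obtain $R$.

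It remains to treat $\nabla_x\star\nabla_s$ when $xs>x$. By (3),
\[\RHom(\Delta_v,\nabla_x\star\nabla_s)=\RHom(\Delta_v\star\Delta_s,\nabla_x).\]
If $vs>v$, then $\Delta_v\star\Delta_s\cong\Delta_{vs}$. If $vs<v$, then $v\ne x$, and by (2) and (3) the cone of $\Delta_v\star\Delta_s\to\Delta_v\star\nabla_s\cong\Delta_{vs}$ has the form $\Delta_v(M)$. In both cases the complex above equals $\RHom(\Delta_{vs},\nabla_x)$, which vanishes unless $v=xs$. On the stratum of $xs$, the object $\nabla_x\star\nabla_s$ agrees with $\Delta_x\star\Delta_s$. Hence it is $\nabla_{xs}$.
\end{proof}

In particular, $\Delta_w$ is invertible with inverse $\nabla_{w^{-1}}$.

\begin{lemma}\label{lem:clean}
Let $x$ be $\Psi$-minimal and let $A=A_\Psi$. For all $w\in W$,
\begin{align*}
\Delta_w\star\Delta_x(A)&\cong\Delta_{wx}(A), & \nabla_w\star\Delta_x(A)&\cong\nabla_{wx}(A),\\
\Delta_x(A)\star\Delta_w&\cong\Delta_{xw}(w^{-1}A), & \Delta_x(A)\star\nabla_w&\cong\nabla_{xw}(w^{-1}A).
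\end{align*}
In particular, $\Delta_x(A)\cong\nabla_x(A)$.
\end{lemma}
\begin{proof}
We use induction on $\ell(x)$. Write $x=sx'$ as in \eqref{eq:peel} and put $A'=A_{x'\Psi}$. Then $\Delta_x(A)\cong\Delta_s\star A'\star\Delta_{x'}$. Since $1-e^{\alpha_s^\vee}$ is a unit in $A'$, Lemma \ref{lem:rules}(2) gives $\Delta_s\star A'\cong\nabla_s\star A'$.

By Lemma \ref{lem:rules}, one of $\Delta_w\star\Delta_s$ and $\Delta_w\star\nabla_s$ is $\Delta_{ws}$. Hence $\Delta_w\star\Delta_s\star A'\cong\Delta_{ws}\star A'$, and in the same way $\nabla_w\star\Delta_s\star A'\cong\nabla_{ws}\star A'$. The first line follows from the case of $x'$. For the second line, first apply the case of $x'$, and then absorb $\Delta_s\star A'\cong\nabla_s\star A'$ on the left in the same way.
\end{proof}

Fix an endoscopic datum $(\Psi,N)$ and put $A=A_\Psi$. This ring is $N$-stable. For each $\alpha\in\Pi$, fix a $\Psi$-minimal $x$ and $s\in S$ with $x\alpha=\alpha_s$, as in Lemma \ref{lem:simple}. Put $t=s_\alpha=x^{-1}sx$, and for $\cF$ supported on $P_s$ define
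\begin{equation}\label{eq:theta}
\Theta_\alpha(\cF)=\Delta_{x^{-1}}\star\cF\star\Delta_x(A).
\end{equation}

\begin{lemma}\label{lem:endo}\leavevmode
\begin{enumerate}
\item The functor $\Theta_\alpha$ takes $R$, $\Delta_s$, $\nabla_s$ to $A$, $\Delta_t(A)$, $\nabla_t(A)$, respectively.
\item Let $w=\omega t_1\cdots t_n$, where $\omega\in\Omega$ and $t_1\cdots t_n$ is a reduced expression in $W_\Psi$. Then
\[\Delta_w(A)\cong\Delta_\omega(A)\star\Delta_{t_1}(A)\star\dots\star\Delta_{t_n}(A),\]
and the same holds for $\nabla$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{lem:clean} gives $\Theta_\alpha(R)\cong A$. Let $v\in N$ with $v\alpha>0$. The ring $A_{x\Psi}$ is $s$-stable, so \eqref{eq:twist} lets us move it next to $\Delta_{x^{-1}}$. We apply Lemma \ref{lem:clean} to $x^{-1}$, then use $vx^{-1}\alpha_s>0$, and then apply Lemma \ref{lem:clean} to $x$:
\[\Delta_v\star\Theta_\alpha(\Delta_s)\cong\Delta_{vx^{-1}}\star\Delta_s\star\Delta_x(A)\cong\Delta_{vx^{-1}s}\star\Delta_x(A)\cong\Delta_{vt}(A).\]
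The same steps give $\nabla_v\star\Theta_\alpha(\nabla_s)\cong\nabla_{vt}(A)$. The case $v=e$ is (1), and (2) follows by induction on $n$.
\end{proof}

\subsection{Twisted Equivariant Sheaves}\label{ss:equiv}

A local system $\cL$ gives a ring homomorphism $R\to\kk$, and hence an algebra $\kk_\cL$ in $D(R)\subset\cH$. Its underlying sheaf is $\cL[2r]$. The forgetful functor from $(T,\cL)$-equivariant sheaves is monadic, and the monad is convolution with this algebra (see \cite[\S A.4]{San}). Convolution over $B$ is the relative tensor product, because the bar complex is the descent complex for the middle copy of $T$. We may therefore use the following description as a definition.

\begin{definition}
The category $\D{\cL'}{\cL}(G)$ consists of the $(\kk_{\cL'},\kk_\cL)$-bimodules in $\cH$ whose underlying object is bounded and has stalks that are perfect over $\kk$. For $N\subset W$, let $\D{\cL'}{\cL}^N(G)$ be the full subcategory of objects with $\cF_w^*=0$ for $w\notin N$.
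\end{definition}

For trivial $\cL$ and $\cL'$ this is $D_{\mathrm c}(B\backslash G/B,\kk)$. The usual classes of objects are all described by normalized stalks and costalks.
\begin{itemize}
\item If $w\cL=\cL'$, the \emph{standard} sheaf $\Delta_w^\cL$ is the unique bimodule whose normalized stalks are $\kk$ at $w$ and zero elsewhere. The \emph{costandard} sheaf $\nabla_w^\cL$ is characterized in the same way by costalks.
\item An object is \emph{perverse} if $\cF_w^*\in D^{\le0}$ and $\cF_w^!\in D^{\geq0}$ for all $w$. When $\kk$ is noetherian of finite global dimension, these two conditions define the perverse $t$-structure.
\item An object is \emph{even} if all $H^i(\cF_w^*)$ and $H^i(\cF_w^!)$ are finite free $\kk$-modules that vanish unless $i\equiv\ell(w)\pmod 2$. It is a \emph{parity sheaf} if it has the form $\cF\oplus\cG[1]$ with $\cF$ and $\cG$ even.
\end{itemize}

\begin{lemma}\label{lem:support}\leavevmode
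\begin{enumerate}
\item We have $\D{\cL}{\cL}(G)=\D{\cL}{\cL}^{N_\cL}(G)$, and every parity sheaf in this category lies in $\D{\cL}{\cL}^{W_\cL}(G)$.
\item For all $w\in W$, the object $\Delta_w^\cL\in\D{w\cL}{\cL}(G)$ is invertible under convolution.
\end{enumerate}
\end{lemma}
\begin{proof}
On $H^i(\cF_w^*)$, the right action of $e^\lambda$ equals the left action of $e^{w\lambda}$. So this module is killed by the ideal generated by the elements $\cL(\lambda)-\cL(w\lambda)$. If the module is nonzero, the ideal is proper. If the module is also free, the ideal is zero. This proves (1). For (2), the object $\Delta_w$ is invertible in $\cH$, and by \eqref{eq:twist} it conjugates the algebra $\kk_\cL$ to $\kk_{w\cL}$.
\end{proof}

By (2), all objects of the monodromic Hecke $2$-category of the orbit $W\cL$ are equivalent. That $2$-category is thus determined by the monoidal category $\D{\cL}{\cL}(G)$.

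\begin{remark}
In general $N_\cL$ cannot be replaced by $W_\cL$. Take $G=\mathrm{SL}_2$, $\kk=\Z_3$ and $\cL(\alpha^\vee)=2$. Then $\cL$ is good and $W_\cL$ is trivial, but the open stratum carries the equivariant sheaf $\Delta_s(\mathbb F_3)$. So the vanishing on strata with $w\cL\neq\cL'$ stated in \cite[\S3.2]{San} needs a hypothesis such as that of Lemma \ref{lem:datum}(3). By Lemma \ref{lem:support}, this does not affect parity sheaves.
\end{remark}

\section{Soergel Theory}\label{sec:soergel}

The goal of this section is to embed tilting sheaves monoidally in a category of bimodules that depends only on the action of $W$ on $Y$.

\subsection{Bimodules}

We use a multiplicative version of Abe's category \cite{Abe}. An object of $\cC$ is an $R$-bimodule $M$, central over $\kk$ and flat as a right $R$-module, together with a decomposition
\[M\otimes_RQ=\bigoplus_{w\in W}M^w\]
into $(R,Q)$-bimodules such that $w(a)m=ma$ for $a\in R$ and $m\in M^w$. Morphisms are bimodule maps that preserve the decompositions. Each $M^w$ is a $Q$-bimodule, so $\cC$ is monoidal under $\otimes_R$, with $M^v\otimes_QM'^w$ placed in degree $vw$.

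Let $R_w\in\cC$ be the free right module of rank one placed in degree $w$. There are canonical associative isomorphisms $R_v\otimes_RR_w=R_{vw}$. By flatness, $M\subset M\otimes_RQ$, and
\begin{equation}\label{eq:homunit}
\Hom_\cC(R,M)=M\cap M^e .
\end{equation}

\subsection{Soergel \texorpdfstring{$\V$}{V}-functor}

\subsubsection{Definition}

Let $\iota:U^-\to G/U$ be the inclusion. Since objects of $\cH$ are locally constant along $T$, we have $\iota^!=\iota^*[-2r]$ on them. For bounded $\cF$, put
\[\V(\cF)=\Gamma_c\bigl(Z,(\iota^!\cF)|_Z\bigr),\qquad Z=\{u\in U^-\mid\re\psi(u)\geq0\}.\]
Only a finite-dimensional part of $U^-$ meets the support of $\cF$. The functor $\V$ is exact, and $\V(M)=M$ for $M\in D(R)$. By functoriality, the cohomology groups of $\V(\cF)$ are $R$-bimodules. We call a bounded object $\cF$ \emph{flat} if $\V(\cF)$ is concentrated in degree zero and is flat as a right $R$-module.

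\subsubsection{Monoidal Structure}

The next proposition is what trivializes the cocycle. Its proof adapts the argument of \cite[\S3]{Tay}.

\begin{proposition}\label{prop:monoidal}
For bounded $\cF,\cG$ there are natural associative maps
\[\mu:\V(\cF)\otimes^L_\kk\V(\cG)\to\V(\cF\star\cG).\]
If $\cF$ is flat and $\V(\cG)$ is concentrated in degree zero, then $\mu$ induces an isomorphism $\V(\cF)\otimes_R\V(\cG)\isom\V(\cF\star\cG)$.
\end{proposition}
\begin{proof}
\emph{Step 1. Construction of $\mu$.} Write $*$ for $!$-convolution on the groups $U^-$ and $\R$. The functor $\V$ is the composite of $\iota^!$, $(\re\psi)_!$ and $\Gamma_c([0,\infty),-)$. We give each of the three an associative constraint.

Let $\iota_n:(U^-)^n\to G\times^U\cdots\times^UG/U$ be the evident locally closed embedding. On the open subset $(U^-T)^n$, the twisted product is the ordinary external product, and it is locally constant along $T^n$. Hence $\iota_n^!(\cF_1\tbox\cdots\tbox\cF_n)=\iota^!\cF_1\boxtimes\cdots\boxtimes\iota^!\cF_n$. Since $\iota_n$ commutes with multiplication, the counit $\iota_{n!}\iota_n^!\to\mathrm{id}$ gives a map
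\[\iota^!\cF_1*\dots*\iota^!\cF_n\to\iota^!(\cF_1\star\dots\star\cF_n).\]
Counits compose, so both ways of iterating the map for $n=2$ give the map for $n=3$. This is associativity for $\iota^!$.

The functor $(\re\psi)_!$ commutes with convolution, because $\re\psi$ is a homomorphism. Moreover, $(\re\psi)_!\iota^!\cF$ is \emph{conic}, that is, locally constant on $\R\setminus\{0\}$. Indeed, the diagonal $\R_{>0}\subset(\C^\times)^S$ acts on $G$, preserves $U^-$ and the Bruhat strata, and rescales $\psi$. So the claim follows from \cite[\S3.7]{KS}. Conic sheaves on $\R$ are closed under $*$.

For sheaves $\cK,\cK'$ on $\R$, restriction from $\{a+b\ge0\}$ to the closed subset $\{a,b\geq0\}$ gives an associative map
\[\Gamma_c([0,\infty),\cK*\cK')\to\Gamma_c([0,\infty),\cK)\otimes^L_\kk\Gamma_c([0,\infty),\cK').\]
The complement of this subset has two components. Each is homeomorphic to $\R\times[0,\infty)$ and lies in an open quadrant. If $\cK$ and $\cK'$ are conic, then $\cK\boxtimes\cK'$ is constant on each component and has no compactly supported cohomology there. So the map is an isomorphism. Its inverse is the third constraint, and $\mu$ is the composite of the three.

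\emph{Step 2. Only the big cell contributes.} Identify $G\times^UG/U$ with $G/U\times G/U$ by $[g,g']\mapsto(gU,gg'U)$. By base change,
\[\V(\cF\star\cG)=\Gamma_c(G/U\times Z,\cF\tbox\cG)[-2r].\]
The fiber over $gU$ contributes the tensor product of the stalk $\cF_g$ with $\Gamma_c(Z,\cG_g)$, where $\cG_g$ is the pullback of $\cG$ along $u\mapsto g^{-1}u$. We claim that $\Gamma_c(Z,\cG_g)=0$ if $g\notin U^-B$.

Write $g=u_0\dot w$, where $u_0\in U^-$ and $\dot w$ is a suitable lift of some $w\neq e$. Choose $s$ with $w^{-1}\alpha_s<0$. Then $\dot w^{-1}n_s(z)\dot w\in U$. Use the coordinates $u=u_0n_s(z)u'$ on $U^-$, with $z\in\C$ and $u'\in\ker\psi$. As $\cG$ is left $U$-equivariant, $\cG_g$ is pulled back from the factor $\ker\psi$. The set $Z$ is the product of $\ker\psi$ and the closed half-plane $\re z\geq-\re\psi(u_0)$. A closed half-plane has no compactly supported cohomology, so the claim follows from the K\"unneth formula.

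\emph{Step 3. Integration along $T$.} We may now replace $G/U\times Z$ by its open subset of points $(u_1tU,u_1u_2)$, where $u_1,u_2\in U^-$, $t\in T$ and $\re\psi(u_1u_2)\geq0$. On it, the twisted product is the tensor product of the pullbacks of $\cF$ along $u_1t$ and of $\cG$ along $t^{-1}u_2$. Let $\cK$ be its $!$-pushforward to $T$, shifted by $[-2r]$. Then $\V(\cF\star\cG)=\Gamma_c(T,\cK)$.

Since $\cF$ and $\cG$ are monodromic, $\cK$ is locally constant. By Step 1, its costalk at $1$ is $\V(\cF)\otimes^L_\kk\V(\cG)$. Its monodromy along $\lambda\in Y$ is the right action of $e^\lambda$ on $\cF$ times the left action of $e^{-\lambda}$ on $\cG$. The locus $t=1$ is the image of $\iota_2$, so $\mu$ is the natural map from this costalk to $\Gamma_c(T,\cK)$. In other words, $\mu$ is the map from a complex with an action of $Y$ to its group homology.

Under the hypotheses, the costalk is concentrated in degree zero, and its homology groups are $\mathrm{Tor}_i^R(\V(\cF),\V(\cG))$. These vanish for $i>0$, which proves the proposition.
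\end{proof}

\begin{proposition}\label{prop:toC}
Flat objects are closed under convolution, extensions and direct summands, and they include all $\Delta_w$ and $\nabla_w$. On flat objects, $\V$ lifts to a monoidal functor with values in $\cC$, and $\V(\Delta_w)\cong R_w\cong\V(\nabla_w)$.
\end{proposition}
\begin{proof}
The closure properties follow from exactness and Proposition \ref{prop:monoidal}. The sheaf $\iota^!\Delta_s[-1]$ is the extension by zero of a free rank one local system of right $R$-modules on $n_s(\C^\times)$. The set $\{z\neq0\mid\re z\geq0\}$ is the product of $\R$ and a closed interval. Hence $\V(\Delta_s)\cong R_s$ as a bimodule. By Lemma \ref{lem:rules}(2), $\V(\nabla_s)$ is concentrated in degree zero. Then $R_s\otimes_R\V(\nabla_s)\cong R$ by Lemma \ref{lem:rules}(3), so $\V(\nabla_s)\cong R_s$. Taking products gives the statement for all $w$.

Lemma \ref{lem:clean} for $\Psi=\varnothing$ shows that $\Delta_w(M)\cong\nabla_w(M)$ for $M\in D(Q)$, and that $\Delta_v(Q)\star\Delta_w(Q)\cong\Delta_{vw}(Q)$. Therefore $\RHom(\Delta_v(M),\Delta_w(M'))=0$ for $v\neq w$ and $M,M'\in D(Q)$. For bounded $\cF$ we obtain a functorial decomposition
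\[\cF\star Q=\bigoplus_w\Delta_w(\cF_w^*\otimes_RQ),\]
and the convolution of a summand of index $v$ with one of index $w$ has index $vw$. For flat $\cF$, applying $\V$ gives the required decomposition of $\V(\cF\star Q)=\V(\cF)\otimes_RQ$. By naturality, $\mu$ is a map of bimodules that respects these decompositions. Finally $\V(R)=R$, so the unit constraint is automatic \cite[\S2.4]{EGNO}.
\end{proof}

\subsection{Tilting Sheaves}\label{ss:tilt}

As in \cite{Tay}, let $\cT_s$ be the fiber of the map $\nabla_s\oplus R\to R/(1-e^{\alpha_s^\vee})$ given by Lemma \ref{lem:rules}(2) and the quotient map. It depends only on the pinned group $L_s$, and it fits into two triangles
\begin{equation}\label{eq:tilt}
\Delta_s\to\cT_s\to R\to,\qquad R\to\cT_s\to\nabla_s\to .
\end{equation}
Let $A\subset Q$ be a localization of $R$. Define $\Tilt(A)$ to be the full subcategory of direct summands of finite sums of objects $\cT_{s_1}\star\dots\star\cT_{s_n}\star A$. All its objects are flat.

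\begin{proposition}\label{prop:ff}
Let $\cF,\cG\in\Tilt(A)$. Then $\RHom(\cF,\cG)$ is concentrated in degree zero, and $\V$ induces a bijection $\Hom(\cF,\cG)\to\Hom_\cC(\V\cF,\V\cG)$.
\end{proposition}
\begin{proof}
We may assume that $\cF=\cP\star A$ and $\cG=\cP'\star A$, where $\cP$ and $\cP'$ are products of objects $\cT_s$. Since $\cG$ and $\V\cG$ are right $A$-modules, we may replace $\cF$ by $\cP$ on both sides.

The object $\cT_s$ is an extension of invertible objects, so it has a dual $\cT_s^\vee$. Dualizing \eqref{eq:tilt} shows that $\cT_s^\vee$ fits into triangles of the same two shapes. Thus $\cP$ has a flat dual $\cP^\vee$, and
\[\RHom(\cP,\cG)=\RHom(R,\cE)=\cE_e^!,\qquad \cE=\cP^\vee\star\cP'\star A.\]
Monoidal functors preserve duals. So it suffices to prove both assertions for the pair $(R,\cE)$.

Let $\cT$ be $\cT_s$ or $\cT_s^\vee$. Then $\cT\star\nabla_w$ is an extension of $\nabla_w$ and $\nabla_{sw}$ in some order: use the second triangle if $sw>w$, and the first if $sw<w$. Hence $\cE$ is an iterated extension of objects $\nabla_w(A)$, and each $\cE_w^!$ is a finite free $A$-module in degree zero. This proves the first assertion.

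Let $\cE'$ be the cone of $\cE_e^!\to\cE$. It is an iterated extension of the objects $\nabla_w(\cE_w^!)$ with $w\neq e$. So it is flat and $\V(\cE')^e=0$. In the exact sequence
\[0\to\cE_e^!\to\V(\cE)\to\V(\cE')\to0,\]
the last term embeds in $\V(\cE')\otimes_RQ$. Therefore $\cE_e^!=\V(\cE)\cap\V(\cE)^e$, and \eqref{eq:homunit} gives the second assertion.
\end{proof}

\section{Endoscopic-Monodromic Equivalences}

\subsection{Endoscopic Groups}\label{ss:H}

Fix an endoscopic datum $(\Psi,N)$, with $\Pi$ and $\Omega$ as before, and put $A=A_\Psi$. For each finite subset $J\subset\Pi$, the roots and coroots in $J$ form a root datum on $(X,Y)$. Let $H_J$ be its pinned Kac--Moody group. If $J\subset J'$, then $H_J$ is a Levi subgroup of $H_{J'}$, and $\cH(H_J)$ is the full monoidal subcategory of $\cH(H_{J'})$ supported on the corresponding parabolic subgroup. Put
\[H^\circ=\bigcup_JH_J,\qquad \cH(H^\circ)=\operatorname*{colim}_J\cH(H_J).\]

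Each $\omega\in\Omega$ permutes $\Pi$, so it lifts to a pinned automorphism $\sigma_\omega$ of $H^\circ$. The \emph{endoscopic group} of $(\Psi,N)$ is $H=H^\circ\rtimes\Omega$. Its Hecke category is the crossed product
\[\cH(H)=\bigoplus_{\omega\in\Omega}\delta_\omega\star\cH(H^\circ),\]
in which $\delta_\omega\star\delta_{\omega'}=\delta_{\omega\omega'}$ and conjugation by $\delta_\omega$ is $\sigma_{\omega*}$. When $\Pi$ is finite, this is the category of \S\ref{ss:hecke} for the disconnected group $H$. The strata are indexed by $N$, with length function $\ell_\Psi$. We mark objects on $H$ by a superscript, so that $\Delta^H_{\omega v}=\delta_\omega\star\Delta_v^H$ and $\nabla^H_{\omega v}=\delta_\omega\star\nabla_v^H$. The definitions of \S\ref{ss:equiv} apply to $H$ without change. The group $H_\cL$ of Theorem \ref{thm:intro} is the endoscopic group of $(\Phi_\cL,N_\cL)$.

Any finite set of bounded objects of $\cH(H^\circ)$ lies in one $\cH(H_J)$. The Soergel functors of the groups $H_J$ agree with one another, since $\psi$ restricts to the character of each Levi subgroup. So \S\ref{sec:soergel} applies to $H^\circ$ and gives a functor $\V_H$. Using $W_\Psi\subset W$, we regard it as taking flat objects to $\cC$.

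A pinned isomorphism $\sigma$ preserves $U$, $U^-$ and $\psi$. Hence $\V(\sigma_*\cF)$ and $\V(\cF)$ are the same complex of $\kk$-modules, compatibly with $\mu$ and with composition of isomorphisms. Only the $R$-actions and the degrees are twisted by $\sigma$. In particular,
\[\V_H(\sigma_{\omega*}\cF)=R_\omega\otimes_R\V_H(\cF)\otimes_RR_{\omega^{-1}},\]
monoidally in $\cF$ and multiplicatively in $\omega$. Therefore
\[\V_H(\delta_\omega\star\cF)=R_\omega\otimes_R\V_H(\cF)\]
extends $\V_H$ to a monoidal functor on the flat objects of $\cH(H)$.

\subsection{Universal Endoscopy}

Let $\cH_A(H)\subset\cH(H)$ and $\cH_A^N(G)\subset\cH(G)$ be the subcategories generated by the objects $\Delta_w^H(A)$ and $\Delta_w(A)$, respectively, for $w\in N$. Since $A$ is $N$-stable, $\cH_A(H)$ is the category of all $A$-bimodules in $\cH(H)$. It is monoidal with unit $A$.

\begin{theorem}\label{thm:universal}
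The category $\cH_A^N(G)$ is closed under convolution, and there is a $\kk$-linear monoidal equivalence
\[\Upsilon:\cH_A(H)\isom\cH_A^N(G)\]
with the following properties.
\begin{enumerate}
\item Its restriction to $D(A)$ is the identity, as a monoidal functor.
\item For $w\in N$ and $M\in D(A)$, it takes $\Delta_w^H(M)$ to $\Delta_w(M)$ and $\nabla_w^H(M)$ to $\nabla_w(M)$.
\item It identifies the bounded objects of $\cH_A(H)$ with the bounded right $A$-modules in $\cH(G)$ whose stalks vanish outside $N$. For such objects and $?\in\{*,!\}$, we have $(\Upsilon\cF)_w^?\cong\cF_w^?$ if $w\in N$, and $(\Upsilon\cF)_w^?=0$ otherwise.
\end{enumerate}
\end{theorem}

The proof constructs $\Upsilon$ on an ordinary additive category and then applies the following well-known principle (compare \cite{Aok}).

\begin{lemma}\label{lem:extend}
Let $\cM$ and $\cM'$ be presentably monoidal $\kk$-linear stable $\infty$-categories. Let $\sT\subset\cM$ be a full additive monoidal subcategory of compact objects that generates $\cM$. Assume that $\RHom$ between objects of $\sT$ is concentrated in degree zero. Then each $\kk$-linear monoidal functor $F:\sT\to\cM'$ extends uniquely to a colimit-preserving $\kk$-linear monoidal functor $\cM\to\cM'$. The extension is fully faithful if $F$ takes values in compact objects and induces isomorphisms on $\RHom$.
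\end{lemma}
\begin{proof}
The free presentable stable category on an additive category $\sT$ is the category $\widehat\sT$ of additive presheaves of spectra. The assignment $\sT\mapsto\widehat\sT$ is symmetric monoidal \cite[\S\S4.8.1--4.8.2]{HA}, and it takes finite free $\kk$-modules to $D(\kk)$. So $\widehat\sT$ has the stated extension property. A colimit-preserving functor is fully faithful if it sends a set of compact generators to compact objects and preserves mapping spectra between them. Applied to $\widehat\sT\to\cM$, this shows that $\widehat\sT\simeq\cM$. Applied to $\widehat\sT\to\cM'$, it gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Let $\cM'$ be the monoidal category of $A$-bimodules in $\cH(G)$. For $\alpha\in\Pi$ we use the notation $x$, $s$, $t$ of \eqref{eq:theta}. Define replete full additive monoidal subcategories by the following generators, where $\alpha\in\Pi$ and $\omega\in\Omega$:
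\begin{align*}
\sT^H&\subset\cH_A(H), &&\text{generated by }\cT_t^H\star A\text{ and }\delta_\omega\star A;\\
\sT^G&\subset\cM', &&\text{generated by }\Theta_\alpha(\cT_s)\text{ and }\Delta_\omega(A).
\end{align*}

\emph{Step 1. The category $\sT^H$.} The automorphisms $\sigma_\omega$ permute the objects $\cT_t^H$. So each object of $\sT^H$ is a finite sum of objects $\delta_\omega\star\cF$, with $\cF$ in the category $\Tilt(A)$ of some $H_J$. Summands with different $\omega$ lie on different components of $H$, and their images under $\V_H$ have degrees in different cosets of $W_\Psi$. By Proposition \ref{prop:ff}, $\RHom$ on $\sT^H$ is therefore concentrated in degree zero, and $\V_H$ is fully faithful on $\sT^H$.

These objects are compact in $\cH_A(H)$, because $\RHom(\cP\star A,-)=\RHom(\cP,-)$ on right $A$-modules. They generate $\cH_A(H)$ by \eqref{eq:tilt} and Lemma \ref{lem:rules}(1).

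\emph{Step 2. We have $\sT^G\subset\Tilt(A)$.} Let $\cG\in\Tilt(A)$ be a left $A_{\Psi'}$-module for some subsystem $\Psi'$. If $\alpha_{s'}\notin\Psi'$ is a simple root, then $R/(1-e^{\alpha_{s'}^\vee})\star\cG=0$. So
\[\cT_{s'}\star\cG\cong(\Delta_{s'}\star\cG)\oplus\cG,\]
and $\Delta_{s'}\star\cG$ lies in $\Tilt(A)$ and is a left $A_{s'\Psi'}$-module. By \eqref{eq:peel} and induction, for any $\Psi'$-minimal $y$ the object $\Delta_y\star\cG$ lies in $\Tilt(A)$ and is a left $A_{y\Psi'}$-module.

Now take $\Psi'=\Psi$. We find that $\Delta_\omega(A)\star\cG$ is a left $A$-module in $\Tilt(A)$. We also find that $\Delta_x\star\cG$ is a left $A_{x\Psi}$-module in $\Tilt(A)$. So is $\cT_s\star\Delta_x\star\cG$, by \eqref{eq:tilt} and because $s$ stabilizes $x\Psi$. Since $x^{-1}$ is $x\Psi$-minimal, $\Theta_\alpha(\cT_s)\star\cG$ is a left $A$-module in $\Tilt(A)$. Starting from $\cG=A$, we obtain the claim.

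It follows that the objects of $\sT^G$ are compact in $\cM'$, that $\RHom$ between them is concentrated in degree zero, and that $\V$ is fully faithful on $\sT^G$.

\emph{Step 3. The two categories have the same image in $\cC$.} By Proposition \ref{prop:toC},
\[\V(\Delta_\omega(A))\cong R_\omega\otimes_RA\cong\V_H(\delta_\omega\star A).\]
The element $x$ is an isomorphism from the rank one root datum of $\alpha$ to that of $\alpha_s$. Let $\sigma:H_{\{\alpha\}}\to L_s$ be its pinned lift. For flat $\cF$ supported on $P_s$, Proposition \ref{prop:toC} and the compatibility of $\V$ with pinned isomorphisms give natural isomorphisms in $\cC$:
\begin{equation}\label{eq:match}
\V(\Theta_\alpha\cF)\cong R_{x^{-1}}\otimes_R\V(\cF)\otimes_RR_x\otimes_RA\cong\V_H(\sigma^*\cF\star A).
\end{equation}
Since $\sigma^*\cT_s\cong\cT_t^H$, the generators have isomorphic images.

Thus $\V_H$ and $\V$ are fully faithful monoidal functors from $\sT^H$ and $\sT^G$ to the category of $A$-bimodules in $\cC$, with the same essential image. They determine a monoidal equivalence $\sT^H\isom\sT^G$. By Lemma \ref{lem:extend}, it extends to a fully faithful, colimit-preserving monoidal functor $\Upsilon:\cH_A(H)\to\cM'$. This functor induces the identity on $\End(A)=A$. So the uniqueness in Lemma \ref{lem:extend}, applied to finite free $A$-modules, proves (1).

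\emph{Step 4. Standard and costandard objects.} By the naturality of \eqref{eq:match}, $\Upsilon$ takes the maps $A\to\cT_t^H\star A$ and $\cT_t^H\star A\to A$ coming from \eqref{eq:tilt} to maps isomorphic to $\Theta_\alpha(R\to\cT_s)$ and $\Theta_\alpha(\cT_s\to R)$. Take the cone of the first and the fiber of the second. Lemma \ref{lem:endo}(1) gives
\[\Upsilon(\nabla_t^H(A))\cong\nabla_t(A),\qquad\Upsilon(\Delta_t^H(A))\cong\Delta_t(A).\]
Also $\Upsilon(\delta_\omega\star A)\cong\Delta_\omega(A)\cong\nabla_\omega(A)$. Property (2) now follows from monoidality, Lemma \ref{lem:endo}(2) and property (1).

Consequently the essential image of $\Upsilon$ is $\cH_A^N(G)$, which is therefore closed under convolution. Finally, (3) follows from (2), since a bounded object is an iterated extension of the $\Delta_w(\cF_w^*)$ and also of the $\nabla_w(\cF_w^!)$.
\end{proof}

\subsection{Equivariant Endoscopy}

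We now specialize the monodromy. The next two theorems, together with Lemma \ref{lem:datum}(3), prove Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:equivariant}
Let $H$ be the endoscopic group of $(\Psi,N)$. Assume that $\cL(\alpha^\vee)-1$ is a unit for all $\alpha\in\Phi\setminus\Psi$. Then there is a $\kk$-linear monoidal equivalence
\[\Upsilon_\cL:\D{\cL}{\cL}(H)\isom\D{\cL}{\cL}^N(G)\]
that preserves normalized stalks and costalks. It identifies the standard, costandard, perverse and parity sheaves on the two sides, and it is $t$-exact whenever the perverse $t$-structure is defined.

For an arbitrary $\cL$, the datum $(\Phi_\cL,N_\cL)$ satisfies the assumption, and the target is then all of $\D{\cL}{\cL}(G)$.
\end{theorem}
\begin{proof}
The assumption says that $\kk_\cL$ is an $A$-algebra. So every $\kk_\cL$-bimodule in $\cH(G)$ or $\cH(H)$ is an $A$-bimodule. As $A$ is idempotent, the $\kk_\cL$-bimodules in $\cH(G)$ whose underlying object lies in $\cH_A^N(G)$ are the same as the $\kk_\cL$-bimodules in the monoidal category $\cH_A^N(G)$. The relative tensor products also agree, since this subcategory is closed under colimits. The same holds for $H$.

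By Theorem \ref{thm:universal}(1), $\Upsilon$ takes the algebra $\kk_\cL$ to itself. It therefore induces a monoidal equivalence between the categories of bimodules. By Theorem \ref{thm:universal}(3), this equivalence preserves normalized stalks and costalks, and it restricts to an equivalence between $\D{\cL}{\cL}(H)$ and $\D{\cL}{\cL}^N(G)$.

The claims on standard, costandard and perverse sheaves, and on the $t$-structure, follow from their descriptions in \S\ref{ss:equiv}. For parity sheaves, decompose both sides according to the components of $H$. Reflections have odd length, so $\ell(w)\equiv\ell_\Psi(w)+\ell(\omega)\pmod 2$ for $w\in\omega W_\Psi$. Hence, on the component $\omega$, an object $\cF$ is even if and only if $\Upsilon_\cL(\cF)[\ell(\omega)]$ is even.

The last assertion follows from the definition of $\Phi_\cL$ and Lemma \ref{lem:support}(1).
\end{proof}

For good local systems, the twist on the endoscopic side can be removed.

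\begin{theorem}\label{thm:good}
Let $\cL$ be good. Let $H$ be the endoscopic group of $(\Phi_\cL,W_\cL)$, and let $B_\cL$ be the Borel subgroup of $H^\circ$. There is a $\kk$-linear monoidal equivalence
\[D_{\mathrm c}(B_\cL\backslash H/B_\cL,\kk)\isom\D{\cL}{\cL}^{W_\cL}(G)\]
with the preservation properties of Theorem \ref{thm:equivariant}. The target contains all parity sheaves of $\D{\cL}{\cL}(G)$, and it equals $\D{\cL}{\cL}(G)$ if $N_\cL=W_\cL$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:equivariant} and Lemma \ref{lem:support}, it suffices to identify the left-hand side with $\D{\cL}{\cL}(H)$. Let $K\subset Y$ be the kernel of $\cL$. It contains the coroots of $\Pi$ and is $\Omega$-stable, and $\Omega$ acts trivially on $Y/K$. Let $\widetilde T\to T$ be the covering with fundamental group $K$.

The coroots in a finite set $J\subset\Pi$ lift to $\widetilde T$. So we can replace $T$ by $\widetilde T$ in the formula for $H_J$ in \S\ref{sss:KM}. This gives central coverings of the groups $H_J$ with kernel $Y/K$. They are compatible with inclusions and with $\Omega$, and they split uniquely over the pro-unipotent radicals of the Borel subgroups. The character $\cL:Y/K\to\kk^\times$ then defines a multiplicative local system on $H$ which extends $\cL$ and descends to the double quotient by these radicals.

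Tensoring with this local system is a monoidal autoequivalence of $\cH(H)$. It does not change stalks or costalks as complexes of $\kk$-modules, and it takes the algebra of the trivial local system to $\kk_\cL$. Passing to bimodules gives the required identification.
\end{proof}

\begin{remark}
Using right modules in place of bimodules gives the corresponding equivalences for sheaves that are equivariant on one side only.
\end{remark}

\subsection{Parity Sheaves for All Blocks}

We finish with the statement conjectured in \cite[\S5.11]{San}. Let $\kk$ be a field or a complete noetherian local ring of finite global dimension. Let $\mathfrak o$ be the orbit of a good local system $\cL$. Parity sheaves now refer to full subcategories of homotopy categories.

Let $\Xi$ be the groupoid with object set $\mathfrak o$ whose morphisms $\cL_1\to\cL_2$ are the $\Phi_{\cL_1}$-minimal $x\in W$ with $x\cL_1=\cL_2$. These index the blocks. Let $\Par^G$ be the $2$-category with object set $\mathfrak o$ whose $1$-morphisms are the parity sheaves in $\D{\cL_2}{\cL_1}(G)$.

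The endoscopic $2$-category $\Par^H$ of \cite[\S5.9]{San} also has object set $\mathfrak o$. Its $1$-morphisms in the block $x$ are the parity sheaves on
\[B_{\cL_2}\backslash(\dot xT\times^TH_{\cL_1}^\circ)/B_{\cL_1}.\]
Composition uses isomorphisms $\sigma(\dot x):H^\circ_{\cL_1}\to H_{\cL_2}^\circ$ that act by $x$ on $T$ and by conjugation by $\dot x$ on the simple root subgroups, which are identified with root subgroups of $G$. If the base is infinite, we take unions over finite subsets as in \S\ref{ss:H}. On either side, an indecomposable parity sheaf is determined by its support and its restriction to the open stratum \cite{JMW}, \cite[\S2.1]{San}. We write $\cE_w$ and $\cE_w^H$ for those with normalized stalk $\kk$ on the open stratum $w$.

\begin{theorem}\label{thm:parity}
For every Kac--Moody group $G$ there is an equivalence of $2$-categories $\Par^H\isom\Par^G$ over $\Xi$. It is the identity on objects and takes $\cE_w^H$ to $\cE_w$. In particular, the minimal IC sheaves can be chosen so as to form a $2$-functor $\Xi\to\Par^G$.
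\end{theorem}
\begin{proof}
Let $\varepsilon_x$ be the constant sheaf on the closed stratum of the block $x$ in $\Par^H$. There are canonical associative isomorphisms $\varepsilon_y\star\varepsilon_x=\varepsilon_{yx}$.

\emph{Step 1. Endomorphisms of $\cL$.} Let $H=H^\circ\rtimes\Omega$ be as in Theorem \ref{thm:good}, and let $\mathsf P$ be the category of parity sheaves on $B_\cL\backslash H^\circ/B_\cL$. The objects $\varepsilon_\omega$ exhibit $\End_{\Par^H}(\cL)$ as a crossed product of $\mathsf P$ by $\Omega$, in which $\omega$ acts by $\sigma(\dot\omega)_*$. The parity sheaves on $B_\cL\backslash H/B_\cL$ form the crossed product in which $\omega$ acts by $\sigma_{\omega*}$. We show that these two actions are isomorphic.

The automorphisms $\sigma(\dot\omega)$ and $\sigma_\omega$ differ by an element of $(\C^\times)^\Pi$. Choose a path from this element to $1$. The automorphisms along the path preserve all strata, so parallel transport gives a monoidal isomorphism $\sigma(\dot\omega)_*\cong\sigma_{\omega*}$ that commutes with shifts.

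Such an isomorphism is unique. Indeed, let $\eta$ be a monoidal automorphism of the identity functor of $\mathsf P$ that commutes with shifts. It is trivial on the unit $\IC_e$. For a simple reflection $t$ of $H^\circ$, it acts on $\IC_t$ by a scalar, and naturality for the restriction map $\IC_t\to\IC_e[1]$ forces this scalar to be $1$. Every parity sheaf is a summand of a sum of shifted products of the $\IC_t$ \cite[\S4.1]{JMW}, \cite[\S3.4]{San}. Hence $\eta$ is trivial.

By uniqueness, our isomorphisms are compatible with multiplication in $\Omega$, so the crossed products agree. Theorem \ref{thm:good} now gives a monoidal equivalence
\[F:\End_{\Par^H}(\cL)\isom\End_{\Par^G}(\cL)\]
that preserves normalized stalks and costalks.

\emph{Step 2. The other objects.} For each $\cL_i\in\mathfrak o$, choose a morphism $x_i:\cL\to\cL_i$ in $\Xi$. One exists because the reflections in $\Phi_\cL$ fix $\cL$. Put $D_i=\Delta_{x_i}^\cL$, which is invertible by Lemma \ref{lem:support}(2). For a $1$-morphism $\cF:\cL_1\to\cL_2$ in $\Par^H$, define
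\[\cF\longmapsto D_2\star F(\varepsilon_{x_2}^{-1}\star\cF\star\varepsilon_{x_1})\star D_1^{-1}.\]
By Lemma \ref{lem:clean}, convolution on either side with $D_i$ or its inverse only translates the indices of standard and costandard objects. It therefore translates normalized stalks and costalks, and it preserves parity sheaves. The same holds for the $\varepsilon_{x_i}$.

So the formula defines equivalences between the morphism categories, and these preserve the normalized stalk at each $w$. They form a $2$-functor, because $F$ is monoidal and the inner factors cancel in a composition. This $2$-functor preserves blocks, so it lies over $\Xi$.

The image of $\cE_w^H$ is an indecomposable parity sheaf with normalized stalk $\kk$ at $w$. Its other nonzero stalks lie at elements below $w$ in the endoscopic Bruhat order. That order is generated by the relations $v<vs_\alpha$ with $\alpha\in\Phi_{\cL_1}^+$ and $v\alpha>0$, all of which hold in $W$. So the image is supported on the closure of the stratum of $w$, and it is $\cE_w$. Finally, the images of the $\varepsilon_x$ are the minimal IC sheaves, and they inherit the associative isomorphisms of the $\varepsilon_x$.
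\end{proof}

\end{document}
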